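\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\uu}{\mathbin{\smallsmile}}
\newcommand{\dd}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\prj}{\operatorname{pr}}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Nilpotent quotients and higher Massey products]
{On nilpotent quotients of the fundamental group and higher Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

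This paper asks which nilpotent quotients of a fundamental group are
determined by the integral Massey products of a given order. The rational
theory can be found in \cite{CPRW,C,Su}.

Let $f$ be an isomorphism between the first homology groups of two spaces.
Rybnikov \cite[Theorem~12]{Ry} showed that a suitably normalized triple
Massey product is the only obstruction, beyond the cup product, to extending
$f$ to the quotients $G/\gamma_4G$ of the fundamental groups. He assumed that
$H_1$ is free of rank $n$, that $G$ has $n$ generators, that
$H_2\to H_1\otimes H_1$ is injective, and that $\gamma_3G/\gamma_4G$ is free.

We prove such a theorem for $G/\gamma_{k+1}G$ and products of order $\le k$,
for every $k$ (Theorem~\ref{main}). Besides finite generation of $H_1$, the
only hypothesis is that $\gamma_iG/\gamma_{i+1}G$ has no $p$-torsion when
$ip<k$. For $k=3$ this just says that $H_1$ has no $2$-torsion. Moreover,
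the normalization is needed only at the primes $p<k$. Both inequalities are
exact at every prime (Theorem~\ref{sharp}). With no hypothesis on torsion,
the normalized products of all orders still determine all the nilpotent
quotients (Theorem~\ref{all}).

The closest earlier results are due to Porter and Suciu. In \cite{PS1} they
treat all $k$, keeping the freeness of $H_1$ and the injectivity hypothesis.
Their criterion does not restrict the torsion in higher degrees, but it is of
a different kind: it starts from an isomorphism of the groups $G/\gamma_kG$
and is stated in the homology of these groups. Their theory of binomial
cup-one algebras \cite{PS2,PS3} works with cochains, and yields the quotients
by the torsion-free and the mod~$p$ central series. Sources of the methods
are indicated where they are used.

Spaces are simplicial sets with one vertex and finitely generated $H_1$, and
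degenerate simplices count as zero in chain groups. We put
$(g,h)=ghg^{-1}h^{-1}$, $\gamma_1G=G$, $\gamma_{i+1}G=(G,\gamma_iG)$, and
$\gr_iG=\gamma_iG/\gamma_{i+1}G$. The letter $p$ denotes a prime, $\zz_p$ the
$p$-adic integers, and $I$ the augmentation ideal of a group algebra or its
image in a quotient.

\section{Higher Massey products}

Let $X$ be a space and $k\ge2$. The group $G=\pi_1(X)$ has a generator $g_e$
for each edge $e$ and a relation $g_{d_2\sigma}g_{d_0\sigma}=g_{d_1\sigma}$
for each $2$-simplex $\sigma$. For a $1$-cochain $\nu$ with values in a ring
we have
\begin{equation}\label{mc}
(d\nu+\nu\uu\nu)(\sigma)=
(1+\nu(d_2\sigma))(1+\nu(d_0\sigma))-(1+\nu(d_1\sigma)).
\end{equation}

Choose distinct non-degenerate edges $e_1,\dots,e_n$ whose classes generate
$H_1(X)$. For every other non-degenerate edge $e$ choose a $2$-chain $s(e)$
such that $\dd s(e)-e$ is a linear combination of the $e_i$. To each
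non-empty word $w$ in the letters $1,\dots,n$ we attach integral cochains
$$
\nu_w\in C^1(X),\qquad
\la_w=d\nu_w+\sum_{w=uv}\nu_u\uu\nu_v\in C^2(X),
$$
where $u$ and $v$ are non-empty. We require that $\nu_w(e_i)$ be $1$ for
$w=i$ and $0$ otherwise, and that $\la_w$ vanish on all the chains $s(e)$.
This determines $\nu_w$ by induction on the length $|w|$.

If $|w|\ge2$ and $\la_u=0$ for all proper subwords $u$ of $w$, then the
$\nu_u$ form a defining system, and $\la_w$ represents, up to sign, a
classical Massey product of order $|w|$. In general each product has to be
read modulo those of lower order. This is done as follows.

Let $\Lambda$ be $\zz$ or $\zz_p$. Let $T$ be the free associative
$\Lambda$-algebra on $t_1,\dots,t_n$ modulo the monomials of degree $>k$, and
let $t_w$ be the monomial corresponding to $w$. Put
$$
\nu=\sum_w\nu_wt_w,\qquad \la=\sum_w\la_wt_w=d\nu+\nu\uu\nu .
$$
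Let $J\subset T$ be the ideal generated by the values of $\la$, and put
$A=T/J$. Only the differential and the cup product enter this construction,
which is an integral form of Chen's formal connection \cite{C}. The next
statement is essentially known; compare \cite{D,FS,Ga} and
\cite[Proposition~2]{Ry}.

\begin{pr}\label{ring}
The map $g_e\mapsto1+\nu(e)$ induces an isomorphism $\Lambda G/I^{k+1}\to A$.
\end{pr}

\begin{proof}
The map is a well-defined homomorphism by \eqref{mc}. Define
$\beta:T\to\Lambda G/I^{k+1}$ by $\beta(t_i)=g_{e_i}-1$, and put
$\tau(e)=g_e-1$. The $I$-valued cochains $\beta\nu$ and $\tau$ agree on the
$e_i$, and for both of them the expression \eqref{mc} vanishes on the $s(e)$.
If they agree modulo $I^m$, then their cup squares agree modulo $I^{m+1}$.
Hence they agree modulo $I^{m+1}$ on each $\dd s(e)$, and so on each edge.
Thus $\beta\nu=\tau$. It follows that $\beta\la=0$ and that $\beta$ induces
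the inverse map.
\end{proof}

We identify the two algebras; in particular $I/I^2=H_1(X)\otimes\Lambda$.

Now we bring in the cup-one product of $1$-cochains,
$(\alpha\uu_1\beta)(e)=\alpha(e)\otimes\beta(e)$. Let $\I$ be the
augmentation ideal of $A\otimes A$, and let $\Delta:A\to(A\otimes A)/\I^k$ be
the homomorphism induced by the diagonal of $G$. Thus
$\Delta t_i=t_i\otimes1+1\otimes t_i+t_i\otimes t_i$. We call $u\in1+I$
{\em group-like\/} if $\Delta u=u\otimes u$ modulo $\I^k$. Such elements form
a group. Since the $1+\nu(e)$ are group-like, we have
\begin{equation}\label{norm}
\Delta\nu\equiv\nu\otimes1+1\otimes\nu+\nu\uu_1\nu\pmod{\I^k}.
\end{equation}

From now on $X_a$ and $X_b$ are two spaces and $f:H_1(X_a)\to H_1(X_b)$ is an
isomorphism. Objects attached to these spaces carry the subscripts $a$, $b$.

\begin{df}
The {\em Massey products of order $\le k$ correspond\/} under $f$ over
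$\Lambda$ if a substitution of the variables $t_i$ induces an isomorphism of
augmented algebras $\vphi:T_a/J_a\to T_b/J_b$ equal to $f\otimes\Lambda$ on
$I/I^2$. The {\em normalized Massey products of order $\le k$ correspond\/}
if $\vphi$ can be chosen so that the $A_b$-valued cochain $\vphi\nu_a$ again
satisfies \eqref{norm}.
\end{df}

The values of $\nu_a$ generate $A_a$. So the last condition means that
$\Delta\vphi=(\vphi\otimes\vphi)\Delta$; we then call $\vphi$
{\em normalized}. By Proposition~\ref{ring}, neither notion depends on the
choices made above.

\begin{rem}
Let us compare this with \cite{Ry}. Take $k=3$ and $\Lambda=\zz$. Suppose
that the $e_i$ give bases of the two groups $H_1$ which are matched by $f$,
and denote both groups by $H$. The quadratic part $\la^{(2)}$ of $\la$ induces
the comultiplication $H_2\to H\otimes H$; let $K$ be its image. The cubic part
induces a map
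$$
\la^{(3)}:H_2\to H^{\otimes3}/(K\otimes H+H\otimes K),
$$
whose transpose is, up to sign, the triple product $\bar\la$ of \cite{Ry}.
If both comultiplications are injective, a substitution
$t_i\mapsto t_i+q(t_i)+\cdots$ with $q:H\to H\otimes H$ carries $J_a$ to $J_b$
exactly when $K_a=K_b$ and
$$
\la^{(3)}_b-\la^{(3)}_a=(q\otimes\id+\id\otimes q)\la^{(2)}.
$$
Here we identify each $H_2$ with $K$. Condition \eqref{norm} reads
$\nu_{ij}+\nu_{ji}+\delta_{ij}\nu_i=\nu_i\uu_1\nu_j$. Up to sign, this is the
normalization by the operation $\zeta$ in \cite{Ry}. The substitution
preserves it if and only if $q$ takes values in $[H,H]$. So for $k=3$ our
definition is the comparison of Rybnikov's invariants $[\la]$, written in
homology. We use homology because dualizing over $\zz$ would lose the torsion.
\end{rem}

\section{Nilpotent quotients at one prime}

In this section $\Lambda=\zz_p$, and subgroups of pro-$p$ groups are closed.
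Denote by $\Gamma$ the pro-$p$ completion of the finitely generated nilpotent
group $G/\gamma_{k+1}G$. Then $\gr_i\Gamma=\gr_iG\otimes\zz_p$ for $i\le k$,
and $A=\zz_p[[\Gamma]]/I^{k+1}$.

We first need Lazard's correspondence \cite{Laz} for certain subgroups of a
free nilpotent group, one step beyond its usual range. Fix integers
$1\le j\le k\le pj$. We now give the variables $t_i$ integer weights $\ge j$,
and let $T$ be the free associative algebra on them modulo the monomials of
weight $>k$. Let $T^m$ be the span of the monomials of weight $\ge m$. A
product of $p+1$ elements of $T^j$ is zero. A product of $p$ such elements
depends only on their classes modulo $T^{j+1}$, and is zero if $k<pj$.

Let $N\subset1+T^j$ be the group generated by the $w_i=1+t_i$, and put
$N_m=N\cap(1+T^m)$. Elements of a free pro-$p$ group are ordered products of
powers of basic commutators, and the leading terms of these commutators form a
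basis of the free Lie algebra \cite[Ch.~5]{MKS}. Hence $N$ is the free pro-$p$
group on the $w_i$ modulo the commutators of weight $>k$. Likewise $N_m$ is
generated by the basic commutators of weight $\ge m$, and $N_m/N_{m+1}$ is the
weight $m$ part of the free Lie algebra for $m\le k$.

Put $x_i=\log w_i\in T\otimes\qq$. Let $U$ and $L$ be the associative and the
Lie $\zz_p$-algebras generated by the $x_i$. They are truncated free algebras,
graded by the weights of the $x_i$, and $L$ is a direct summand of $U$. Write
$U^m$ and $L^m$ for their parts of weight $\ge m$. We have
$x_i=x_i'\pm t_i^p/p$, where the $x_i'\in t_i+t_i^2\zz_p[t_i]$ generate $T$.
The term $t_i^p$ is annihilated by all the variables, and it is zero unless
$k=pj$ and $t_i$ has weight $j$. Therefore $U^m=T^m$ for $m>j$, and we may put
$$
V=\begin{cases}
T^j=U^j,&\text{if }k<pj,\\
pT^j+T^{j+1}=pU^j+U^{j+1},&\text{if }k=pj.
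\end{cases}
$$
For the same reason a submodule of $V$ is an ideal of $T$ if and only if it is
an ideal of $U$. For $v\in V$ we have $v^p\in pvT^j$. So $\log(1+v)$ lies in
$v(1+T^j)$; in particular it belongs to $V$ and generates the same ideal as
$v$.

\begin{pr}\label{log}
If $R\subset1+V$ is a normal subgroup of $N$, then $\fr=\log R$ is an ideal
of $L$.
\end{pr}

\begin{proof}
By the Campbell--Hausdorff formula, $\fr\subset V\cap(L\otimes\qq)=V\cap L$.
For $a,b\in V\cap L$ put $a*b=\log(e^ae^b)$. Then $a*b-a-b$ is a combination
of brackets $[\dots[[a,b],c_3],\dots,c_m]$ with $c_i\in\{a,b\}$ and
$2\le m\le p$. The coefficients can be taken in $\zz_p$ for $m<p$ and in
$p^{-1}\zz_p$ for $m=p$. Indeed, this is clear for the associative expansion
of $\log(e^ae^b)$, and a free Lie algebra is a direct summand of its
enveloping algebra. A bracket with $m=p$ vanishes if $k<pj$. If $k=pj$, we may
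replace $b$ in it by its weight $j$ component, which lies in $pL$. Thus, for
any ideal $\fs$ of $L$,
\begin{equation}\label{bch}
a*b\equiv a+b\pmod{\fs}\qquad
\text{if }[a,L]\subset\fs\text{ or }[b,L]\subset\fs.
\end{equation}

Put $S=(N,R)$. Since $N$ is nilpotent, we may assume by induction that
$\fs=\log S$ is an ideal. Let $r\in R$ and $b=\log r$. As
$w_irw_i^{-1}\in Sr$, formula \eqref{bch} gives $(e^{\ad x_i}-1)b\in\fs$.
We have $(\ad x_i)^p=0$ on $L$, so $e^{\ad x_i}-1$ is $\ad x_i$ times a unit
of $\zz_p[\ad x_i]$. Hence $[x_i,b]\in\fs$ for all $i$, and
$[L,b]\subset\fs$.

Now \eqref{bch} shows that $(b+a)*(-b)\in\fs$ for $a\in\fs$, that is,
$e^{b+a}\in Sr$. So $\fr$ is a union of cosets of $\fs$. It also shows that
$\log(rr')\equiv\log r+\log r'$ modulo $\fs$ for $r,r'\in R$. Thus $\fr$ is
closed under addition. It is clearly closed under multiplication by $\zz_p$,
and $[L,\fr]\subset\fs\subset\fr$.
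\end{proof}

For an ideal $J$ of $U$ put $J^+=U^jJ+JU^j$.

\begin{pr}\label{pbw}
Let $R$ and $\fr$ be as in Proposition~\ref{log}, and let $J$ be the ideal of
$T$ generated by $R-1$. There is a graded submodule $M\subset U$, depending
only on the image of $\fr$ in $L/L^{j+1}$, such that
$$
U^j=L\oplus M,\qquad[L,M]\subset M,\qquad J=\fr\oplus(J^+\cap M).
$$
\end{pr}

\begin{proof}
Choose a basis $y_1,y_2,\dots$ of the weight $j$ part of $L$ such that the
image of $\fr$ is spanned by multiples $d_iy_i$. Let $M$ be spanned by the
symmetrized products of $m$ elements of $L$ for $2\le m<p$, together with the
monomials $y_{i_1}\cdots y_{i_p}$ for $i_1\le\dots\le i_p$. The
Poincar\'e--Birkhoff--Witt theorem gives $U^j=L\oplus M$. The span of the
symmetrized products is stable under $\ad L$, and the monomials are central.
Hence $[L,M]\subset M$.

The ideal $J$ is generated by $\fr$. So it is spanned by the products of
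$m\le p$ elements of $L$ with at least one factor in $\fr$. Permuting the
factors changes such a product by shorter products of the same kind. If
$2\le m<p$, we can thus replace it by its symmetrization, which lies in
$J^+\cap M$. If $m=p$, only the weight $j$ components of the factors matter.
By linearity we may assume that one factor is an element of $\fr$ with
component $d_iy_i$ and that the others are basis vectors. Putting the factors
in order then gives an element of $J^+\cap M$. Induction on $m$ shows that
$J=\fr+(J^+\cap M)$.
\end{proof}

Denote by $\prj:U^j\to L$ the projection along $M$. It preserves weights and
maps $J$ onto $\fr$.

At large primes no normalization and no hypothesis on the groups are needed.
The idea of using a retraction onto the Lie algebra is taken from Campos,
Petersen, Robert-Nicoud and Wierstra \cite{CPRW}, who work over a field of
characteristic zero. Lifting an isomorphism to a free algebra goes back to
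R\"ohl \cite{Ro}. Tuzzolo \cite{T} has used logarithms of such lifts to prove
an analogous theorem for $\mathbb F_pG$ and the Jennings series, with a
restriction on the class when $k=p$. The case $k=2$ is classical; see
\cite{HP}.

\begin{thm}\label{large}
Let $p\ge k$. If the Massey products of order $\le k$ correspond under $f$
over $\zz_p$, then $f\otimes\zz_p$ is induced by an isomorphism
$\Gamma_a\to\Gamma_b$.
\end{thm}

\begin{proof}
Take $j=1$ and give all variables weight $1$. Lift a minimal generating set of
$H_1(X_a)\otimes\zz_p$ to $\Gamma_a$, and lift its image under $f$ to
$\Gamma_b$. This gives presentations $\Gamma_a=N/R_a$ and $\Gamma_b=N/R_b$
with
$$
R_aN_2=R_bN_2\subset N^pN_2\subset1+V.
$$
Let $\fr_a,\fr_b$ and $J_a,J_b$ be the corresponding ideals, so that
$A_a=T/J_a$ and $A_b=T/J_b$. Proposition~\ref{pbw} holds for both groups with
the same $M$.

The given isomorphism $\vphi$ lifts to an endomorphism $\Phi$ of $T$ with
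$\Phi t_i\equiv t_i$ modulo $T^2$. This is an automorphism, and $\Phi J_a=J_b$.
Since $\Phi$ fixes the $t_i^p$, it also acts on $U$, and
$(\Phi-1)U^m\subset U^{m+1}$. As $k\le p$, we have $(\Phi-1)^p=0$. Hence the
derivation $D=\log\Phi$ is a polynomial in $\Phi$ over $\zz_p$, and
$\Phi=\sum_{i<p}D^i/i!$.

First we arrange that $Dx_i\in M$ for all $i$. Suppose that
$\prj Dx_i\in L^m$ for all $i$, where $2\le m\le k$; this is true for $m=2$.
Choose $v_i\in N_m$ congruent to $1-\prj Dx_i$ modulo $T^{m+1}$. The
automorphism $\Psi$ of $T$ given by $w_i\mapsto w_iv_i$ induces an
automorphism of $N$ which is trivial on $N/N_2$. The operator $\Psi-1$ raises
the filtration by $m-1$, and $\Phi-1$ raises it by $1$. So
$\log(\Phi\Psi)-D-(\Psi-1)$ raises it by $m$, and therefore
$\prj\log(\Phi\Psi)x_i\in L^{m+1}$. Replace $\Phi$ by $\Phi\Psi$ and $R_a$ by
$\Psi^{-1}R_a$. This only changes the lifts of the generators to $\Gamma_a$.
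After finitely many steps all the $Dx_i$ lie in $M$. Since $[L,M]\subset M$,
we then have $DL\subset M$.

Now we show by induction that $\fr_a+L^m=\fr_b+L^m$ for all $m$. This is
trivial for $m=1$. If it holds for $m$, then the ideal
$$
B=J_a+U^m=J_b+U^m
$$
is stable under $\Phi$, and so is $B^+=J_a^++U^{m+1}=J_b^++U^{m+1}$. Hence
both are stable under $D$. Let $r\in\fr_a$. By Proposition~\ref{pbw},
$$
Dr\in B\cap M\subset J_a^++U^m\subset B^++U^m.
$$
It follows that $D^ir\in B^+$ for $i\ge2$. Thus
$r+Dr\in\Phi r+B^+\subset J_b+U^{m+1}$. Applying $\prj$, we get
$r\in\fr_b+L^{m+1}$. The same argument for $\Phi^{-1}=\exp(-D)$ gives the
opposite inclusion.

For $m=k+1$ we obtain $\fr_a=\fr_b$, that is, $R_a=R_b$.
\end{proof}

At small primes we recover the group from the group-like elements. The
injectivity in the next proposition was known for $p\ge k$ \cite{Sj} and for
torsion-free $\gr\Gamma$ \cite{J}. The proof combines Jennings' bases with the
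preceding propositions.

\begin{pr}\label{gl}
Let $k\ge2$, and suppose that $\gr_i\Gamma$ is torsion-free whenever $ip<k$.
Then
\begin{enumerate}
\item the map $g\mapsto g-1$ embeds $\gamma_k\Gamma$ as a direct summand of
the module $I^k\subset A$;
\item $\Gamma$ embeds in $A$, and $\Gamma\cap(1+I^k)=\gamma_k\Gamma$;
\item the group of group-like elements of $A$ is $\Gamma\cdot(1+I^k)$.
\end{enumerate}
\end{pr}

\begin{proof}
Put $j=\lceil k/p\rceil$ and $K=\gamma_j\Gamma$. Then $j<k\le pj$, and
$\gr_i\Gamma$ is free for $i<j$. Lift minimal generating sets of
$\gr_1\Gamma,\dots,\gr_k\Gamma$ to $\Gamma$, and give weight $i$ to the
elements coming from $\gr_i\Gamma$. Let $g_1,\dots,g_l$ be those of weight
$<j$, in order of weight. The others define an epimorphism $N\to K$ which maps
$N_m$ onto $\gamma_m\Gamma$ for $m\ge j$. By minimality in weight $j$, its
kernel $R$ lies in $N^pN_{j+1}\subset1+V$. Let $F^m\subset\zz_p[[K]]$ be the
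closed span of the images of the monomials of weight $\ge m$ in the $w_i-1$
(the whole algebra for $m\le0$). Then $\zz_p[[K]]/F^{k+1}=T/J$, where $J$ is
generated by $R-1$.

Every element of $\Gamma$ is uniquely a product $hg_1^{a_1}\cdots g_l^{a_l}$
with $h\in K$ and $a_i\in\zz_p$. Put $z_i=g_i-1$ and
$z^\alpha=z_1^{\alpha_1}\cdots z_l^{\alpha_l}$, and let $|\alpha|$ be the
weight of this monomial. Then
$\zz_p[[\Gamma]]=\prod_\alpha\zz_p[[K]]z^\alpha$, and in this algebra
\begin{equation}\label{filt}
I^m=\prod_\alpha F^{m-|\alpha|}z^\alpha .
\end{equation}
Indeed, the right side is closed and lies in $I^m$. On the other hand,
$\bigoplus I^m/I^{m+1}$ is a quotient of the enveloping algebra of
$\gr\Gamma$. So $I^m/I^{m+1}$ is spanned by the ordered monomials of weight
$m$ in the chosen generators, and these belong to the right side. Successive
approximation gives \eqref{filt}.

Let $\rho_0,\rho_1,\dots,\rho_l$ be the maps sending
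$hg_1^{a_1}\cdots g_l^{a_l}$ to its $l+1$ factors. They extend to maps of
coalgebras from $\zz_p[[\Gamma]]$ to $\zz_p[[K]]$ and to the $\zz_p[[z_i]]$.
By \eqref{filt}, they send $I^m$ to elements of weight $\ge m$.

(1) Since $k>j$, we have $T^k=U^k$ and $N_k=1+L^k$. The composite
$$
I^k/I^{k+1}\xrightarrow{\rho_0}F^k/F^{k+1}=U^k/(U^k\cap J)
\xrightarrow{\prj}L^k/(L^k\cap\fr)=N_k/(N_k\cap R)=\gamma_k\Gamma
$$
is left inverse to $g\mapsto g-1$.

(2) The map $\gr_m\Gamma\to I^m/I^{m+1}$ is bijective for $m=1$. It is
injective for $2\le m\le k$, by (1) applied to $\Gamma/\gamma_{m+1}\Gamma$.

(3) The elements of $\Gamma\cdot(1+I^k)$ are group-like. Conversely, let
$u\in\zz_p[[\Gamma]]$ represent a group-like element, and put $u_i=\rho_iu$.
Then $\Delta u_i\equiv u_i\otimes u_i$ modulo weight $\ge k$. The iterated
diagonal, followed by $\rho_0\otimes\dots\otimes\rho_l$ and by multiplication,
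is the identity map. Hence $u\equiv u_0u_1\cdots u_l$ modulo $I^k$, and it
suffices to treat each factor.

For $i\ge1$ write $u_i=\sum c_mz_i^m$, where $c_0=1$. Comparing the
coefficients of $z_i^m\otimes z_i$, we get $(m+1)c_{m+1}+mc_m=c_1c_m$ whenever
$z_i^{m+1}$ has weight $<k$. So $c_m=\binom{c_1}{m}$ in this range, and
$u_i\equiv g_i^{c_1}$ modulo $I^k$.

For $u_0$ we work in $\zz_p[[K]]/F^k$. The $p$-th power of the augmentation
ideal vanishes there. So $\log$ is given on elements of augmentation $1$ by a
polynomial $\sum_{m<p}b_mv^m$ over $\zz_p$, and the truncated exponential is
its inverse. Let $\psi^m$ be the diagonal into $m$ factors followed by
multiplication, with $\psi^0$ the augmentation. This is a linear map which
sends each group-like $v$ to $v^m$. Thus the linear map $\sum b_m\psi^m$
coincides with $\log$ on $u_0$ and on $K$. Since $K$ spans the algebra,
$\log u_0$ is a linear combination of logarithms of elements of $K$. These
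logarithms form a submodule, by Proposition~\ref{log} applied with $k-1<pj$ in
place of $k$ and with $R=N$. Hence $u_0$ is the image of an element of $K$.
\end{proof}

\begin{thm}\label{small}
Suppose that $\gr_iG_a$ and $\gr_iG_b$ have no $p$-torsion whenever $ip<k$.
If the normalized Massey products of order $\le k$ correspond under $f$ over
$\zz_p$, then $f\otimes\zz_p$ is induced by an isomorphism
$\Gamma_a\to\Gamma_b$.
\end{thm}

\begin{proof}
A normalized isomorphism $\vphi$ maps the group $E_a$ of group-like elements
of $A_a$ onto the corresponding group $E_b$. The submodule $\gamma_k\Gamma-1$
of $A$ is spanned by the Lie brackets of $k$ elements of $I$, so it too is
preserved by $\vphi$. Choose a complement $Y_a$ to $\gamma_k\Gamma_a-1$ in
$I_a^k$. Then $Y_b=\vphi Y_a$ is a complement to $\gamma_k\Gamma_b-1$ in
$I_b^k$. The subgroups $1+Y$ are central, and Proposition~\ref{gl} gives
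$E=\Gamma\times(1+Y)$ on both sides. Therefore
$$
\Gamma_a\simeq E_a/(1+Y_a)\simeq E_b/(1+Y_b)\simeq\Gamma_b.
$$
This isomorphism induces $f\otimes\zz_p$ because $Y_b\subset I_b^2$.
\end{proof}

\section{Exactness of the bounds}

Neither Theorem~\ref{large} nor Theorem~\ref{small} holds in a wider range.
In the examples we multiply a stable letter by a unit of the group algebra,
as Mazur \cite{Ma} did for the isomorphism problem for infinite groups.

\begin{thm}\label{sharp}
Let $p$ be a prime. In each of the following cases there are finitely
presented groups $G_a$, $G_b$ and an isomorphism $f$ with the stated
properties, such that the pro-$p$ completions of $G_a/\gamma_{k+1}G_a$ and
$G_b/\gamma_{k+1}G_b$ are not isomorphic.
\begin{enumerate}
\item For any $k>p$: the groups $\gr_iG_a$, $\gr_iG_b$ are torsion-free for
$ip<k$, and the Massey products of order $\le k$ correspond over $\zz$.
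\item For any $j\ge1$ and $jp<k\le jp+j$: the groups $\gr_iG_a$, $\gr_iG_b$
are torsion-free for $i<j$, and the normalized Massey products of order
$\le k$ correspond over $\zz$.
\end{enumerate}
\end{thm}

Note that for $k=jp+1$ the groups in (2) violate the hypothesis of
Theorem~\ref{small} in the single degree $i=j$.

\begin{proof}
In case (1) put $j=1$. In both cases put $d=k-jp\ge1$. Write $\ad_g(y)=(g,y)$.
In the free group on $v,h,v',h'$ consider the elements
$$
g=\ad_h^{j-1}(v)\in\gamma_j,\qquad y=\ad_{h'}^{d-1}(v')\in\gamma_d,\qquad
c=(g,y)\in\gamma_{j+d}.
$$
Let $Q$ be the quotient by the relation $c^p\ad_g^p(y)=1$, to which we add the
relation $g^p=1$ in case (2). Put
$$
G_a=\langle Q,t\mid tyt^{-1}=y\rangle,\qquad
G_b=\langle Q,t\mid tyt^{-1}=c^py\rangle.
$$

In case (1) all the relators lie in $\gamma_{d+1}$ of the free group, so
$\gr_i$ is free for $i\le d$. This includes all $i$ with $ip<k=p+d$. In case
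(2) both groups agree modulo $\gamma_j$ with the group defined by the single
relator $(t,y)$. By Labute's theorem \cite{Lab}, the groups $\gr_i$ of a
one-relator group are torsion-free if the leading Lie term of the relator is
not a proper multiple. This applies to $(t,y)$.

Let us compute in $\zz Q/I^{k+1}$. We have $(c-1)^p=0$, since $p(j+d)>k$.
Hence $c^p-1\in p(c-1)(1+I)$. The defining relation gives $c^p-1\in I^k$, and
so $p(c-1)=c^p-1$. For the unit $u=1+p(g-1)$ we get
$$
uy-yu=p(c-1)yg=c^p-1,\qquad\text{whence}\qquad uyu^{-1}=c^py.
$$
Thus the identity on $Q$ and $t\mapsto u^{-1}t$ define an isomorphism
$\vphi:A_a\to A_b$ over $\zz$, with inverse $t\mapsto ut$. Let $f$ be the
induced map of $I/I^2$. In case (2) the relation $g^p=1$ gives
$p(g-1)\in(g-1)^pA\subset I^{jp}$. Therefore
$$
\Delta u-u\otimes u=(p-p^2)(g-1)\otimes(g-1)\in\I^{jp+j}\subset\I^k.
$$
So $u$ is group-like and $\vphi$ is normalized.

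Let $P$ be a finite $p$-group of class $\le k$. A homomorphism $\theta:Q\to P$
has as many extensions to $G_a$ as there are elements in the centralizer of
$\theta(y)$. It has the same number of extensions to $G_b$ if $\theta(y)$ and
$\theta(c^py)$ are conjugate, and none otherwise. It is thus enough to find
one pair $P,\theta$ for which they are not conjugate. For then
$|\Hom(G_b,P)|<|\Hom(G_a,P)|$, while these numbers depend only on $\Gamma_a$
and $\Gamma_b$.

Let $\omega$ be a primitive $p$-th root of unity. In the polynomial ring
$\zz[\omega][s_1,\dots,s_{j-1},\sigma]$ put $s_j=\omega-1$ and $a_i=1+s_i$.
Give $s_i$ weight $i$ and $\sigma$ weight $1$. Let $O$ be the quotient by
$\sigma^d$ and by all monomials in $s_1,\dots,s_j,\sigma$ of weight $\ge k$.
This is a finite ring of $p$-power order. It is filtered by the ideals $O^m$
spanned by the monomials of weight $\ge m$, and $O^k=0$. Let $\eta$ be the
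ring automorphism which fixes $\omega$ and $\sigma$ and sends $a_i$ to
$a_ia_{i+1}$ for $i<j$. Let $W$ be the group of additive automorphisms of $O$
generated by $\eta$ and the multiplications by $a_1,\dots,a_j,1+\sigma$. It
acts trivially on each $O^m/O^{m+1}$. Hence $P=O\rtimes W$ is a finite
$p$-group of class $\le k$.

Let $\theta$ send $v,h,h'$ to $a_1,\eta,1+\sigma\in W$, and $v'$ to $1\in O$.
Then $\theta(g)$ is multiplication by $\omega$, which has order dividing $p$.
Also $\theta(y)=\sigma^{d-1}\in O$ and $\theta(c)=s_j\sigma^{d-1}$. The
relator $c^p\ad_g^p(y)$ goes to $(ps_j+s_j^p)\sigma^{d-1}$. This is zero
because $s_j^{p+1}$ divides $ps_j+s_j^p$ in $\zz[\omega]$. So $\theta$ is
defined on $Q$ in both cases.

The conjugates of $\theta(y)$ are the elements
$a_1^{e_1}\cdots a_j^{e_j}\sigma^{d-1}$, whereas
$\theta(c^py)=(1+ps_j)\sigma^{d-1}$. Setting $s_1=\dots=s_{j-1}=0$ and taking
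the coefficient of $\sigma^{d-1}$ gives a well-defined map
$O\to\zz[\omega]/(s_j^{p+1})$. Conjugacy would therefore imply
$\omega^{e}-1\equiv ps_j$ modulo $s_j^{p+1}$ for some $e$. This is impossible:
the $s_j$-adic valuation of the left side is $1$ or $\infty$, and that of the
right side is $p$.
\end{proof}

\section{Nilpotent quotients of the fundamental group}

It remains to pass from the separate primes to the integers. We say that $f$
{\em extends to class\/} $k$ if it is induced by an isomorphism
$G_a/\gamma_{k+1}G_a\to G_b/\gamma_{k+1}G_b$. For $m\ge1$ let $P(m)$ be the
quotient of $G/\gamma_{k+1}G$ by the subgroup generated by all $m$-th powers.
It is a finite nilpotent group with abelianization $H_1\otimes\zz/m$.

We use the theorem of Grunewald and Segal \cite{GS}: two subgroups of a
polycyclic group are conjugate if their images in every finite quotient are
conjugate.

\begin{pr}\label{hasse}
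Suppose that for every prime power $q$ the map $f\otimes\zz/q$ is induced by
an isomorphism $P_a(q)\to P_b(q)$. Then $f$ extends to class $k$.
\end{pr}

\begin{proof}
A finite nilpotent group is the product of its Sylow subgroups, so the
hypothesis holds for every $m$ in place of $q$. Lift a finite generating set
of $H_1(X_a)$ to $G_a$, and its image under $f$ to $G_b$. This presents the two
nilpotent quotients as $N/R_a$ and $N/R_b$, where $N$ is now the discrete free
nilpotent group of class $k$ on $w_1,\dots,w_n$.

Let $\Sigma$ be the group of automorphisms of $N$ trivial on $\gr_1N$. It
consists of all the maps $w_i\mapsto w_iv_i$ with $v_i\in\gamma_2N$. It has a
normal series whose factors embed in the groups $\Hom(\gr_1N,\gr_iN)$,
$2\le i\le k$. Hence $N\rtimes\Sigma$ is polycyclic.

The given isomorphism $N/R_aN^m\to N/R_bN^m$ sends the class of $w_i$ to that
of $w_iv_i$ for some $v_i\in\gamma_2N$. So an element of $\Sigma$ carries
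$R_aN^m$ to $R_bN^m$. Every finite quotient of $N\rtimes\Sigma$ kills some
$N^m$. By the theorem just quoted, $R_a$ and $R_b$ are conjugate in
$N\rtimes\Sigma$. They are normal in $N$, so an element of $\Sigma$ carries
$R_a$ to $R_b$. It induces the required isomorphism.
\end{proof}

If products of all orders are allowed, torsion causes no difficulty. This
rests on the familiar fact that a finite $p$-group is the group of group-like
elements of its modular group algebra; for related results over $\mathbb F_p$
see \cite{PS3,X}.

\begin{thm}\label{all}
For arbitrary $X_a$ and $X_b$, the isomorphism $f$ extends to every class if
and only if, for every $n$, the normalized Massey products of order $\le n$
correspond under $f$ over $\zz$.
\end{thm}

\begin{proof}
The algebra $\zz G/I^{n+1}$ and the map $\Delta$ depend only on
$G/\gamma_{n+1}G$. This proves necessity.

Conversely, fix $k$ and a prime power $q$, and write $P_a$, $P_b$ for
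$P_a(q)$, $P_b(q)$. Choose $n\ge2$ so that the $n$-th power of the
augmentation ideal of $(\zz/q)[P\times P]$ vanishes for $P=P_a$ and $P=P_b$.
A normalized isomorphism of order $n$ gives a multiplicative map
$$
G_a\to\zz G_a/I^{n+1}\to\zz G_b/I^{n+1}\to(\zz/q)[P_b].
$$
Each element $u$ of its image has augmentation $1$ and satisfies
$\Delta u=u\otimes u$ exactly. Its coefficients are then orthogonal
idempotents of $\zz/q$ with sum $1$, so $u\in P_b$. We obtain a homomorphism
$G_a\to P_b$, which factors through $P_a$ and induces $f\otimes\zz/q$. It is
onto because $P_b$ is nilpotent. By symmetry $|P_a|=|P_b|$, so $P_a\to P_b$ is
an isomorphism. Now apply Proposition~\ref{hasse}.
\end{proof}

\begin{thm}\label{main}
Let $G_a$ and $G_b$ be the fundamental groups of spaces $X_a$ and $X_b$ with
finitely generated first homology, let $f:H_1(X_a)\to H_1(X_b)$ be an
isomorphism, and let $k\ge2$. Suppose that $\gr_iG_a$ and $\gr_iG_b$ have no
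$p$-torsion for all $i$ and all primes $p$ with $ip<k$. Then the following are
equivalent.
\begin{enumerate}
\item The map $f$ is induced by an isomorphism
$$G_a/\gamma_{k+1}G_a\to G_b/\gamma_{k+1}G_b.$$
\item The normalized Massey products of order $\le k$ correspond under $f$
over $\zz$.
\item The Massey products of order $\le k$ correspond under $f$ over $\zz_p$
for each $p\ge k$, and the normalized ones do so for each $p<k$.
\end{enumerate}
\end{thm}

\begin{proof}
An isomorphism as in (1) induces a normalized isomorphism of the algebras
$\zz G/I^{k+1}$, which gives (2). Tensoring with $\zz_p$ gives (3). If (3)
holds, Theorems \ref{large} and~\ref{small} provide, for every $p$, an
isomorphism $\Gamma_a\to\Gamma_b$ inducing $f\otimes\zz_p$. For each power $q$
of $p$ it induces an isomorphism $P_a(q)\to P_b(q)$. So (1) follows from
Proposition~\ref{hasse}.
\end{proof}

\begin{rem}
The hypothesis of Theorem~\ref{main} is empty for $k=2$. It holds for $k\le4$
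if $H_1$ is free, and for $k\le6$ if $\gr_2G$ is free as well. For the
complement of a complex hyperplane arrangement the cohomology ring is
torsion-free and generated in degree one \cite{OT}. Hence
$H_2\to\bigwedge^2H_1$ is a split monomorphism, and its cokernel $\gr_2G$ is
free. Thus the theorem applies to all arrangements, with no further
assumption, up to the quotient $G/\gamma_7G$.

We do not know whether the normalization can be omitted in Theorem~\ref{all}.
The examples of Theorem~\ref{sharp} concern one order at a time.
\end{rem}

\end{document}
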